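\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\u}{{\bf u}}
\renewcommand{\v}{{\bf v}}
\renewcommand{\O}{\Omega}
\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}
\newcommand{\f}{{\bf f}}
\newcommand{\z}{{\bf z}}
\newcommand{\G}{{\bf G}}
\newcommand{\J}{{\bf J}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sr}{\sqrt{\rho}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

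\title[Energy equality for compressible Navier-Stokes]{Energy equality and its failure for the weak solutions of the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give criteria for the energy equality of the compressible Navier-Stokes equations on the torus that require no additional integrability of the velocity. When the viscosity is proportional to the density, the equality holds for every weak solution whose density is bounded above and away from zero. With vacuum allowed, it holds for every renormalized solution, for all $\gamma>1$ in two dimensions and for $1<\gamma\le3$ in three. Hence large data admit global weak solutions with energy equality. For constant viscosities, a bounded density is enough, and so is a square integrable pressure if $\gamma\geq2$. We also prove that the equality does not hold for all weak solutions: in three dimensions the degenerate system has weak solutions with bounded density, no dissipation, and any prescribed positive continuous energy.
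\end{abstract}

\maketitle

\section{Introduction}

We study the energy balance for the barotropic Navier-Stokes system with constant viscosities,
\begin{equation}\label{CNS}
\begin{split}
&\rho_t+\Dv(\rho\u)=0,\\
&(\rho\u)_t+\Dv(\rho\u\otimes\u)+\nabla P-2\mu\Delta\u-\lambda\nabla\Dv\u=0,
\end{split}
\end{equation}
and for the system with degenerate viscosity,
\begin{equation}\label{DNS}
\begin{split}
&\rho_t+\Dv(\rho\u)=0,\\
&(\rho\u)_t+\Dv(\rho\u\otimes\u)+\nabla P-\Dv(\rho\DD\u)=0.
\end{split}
\end{equation}
Both are posed on $Q=(0,T)\times\O$, where $\O=\R^N/\mathbb Z^N$ and $N=2,3$, with data
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad \rho\u|_{t=0}=\m_0 .
\end{equation}
Here $P=\rho^\gamma$ with $\gamma>1$, $\DD\u$ is the symmetric part of $\nabla\u$, $\mu>0$ and $2\mu+N\lambda\ge0$. The energy is $E=\mathcal K+\mathcal U$, where
$$
\mathcal K(t)=\int_\O\frac12\rho|\u|^2\,dx,\qquad
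\mathcal U(t)=\int_\O\frac{\rho^\gamma}{\gamma-1}\,dx .
$$
Smooth solutions of \eqref{DNS} satisfy
\begin{equation}\label{EED}
E(t)+\int_0^t\!\!\int_\O\rho|\DD\u|^2\,dx\,ds=E(0),
\end{equation}
and smooth solutions of \eqref{CNS} satisfy
\begin{equation}\label{EEC}
E(t)+\int_0^t\!\!\int_\O\big(2\mu|\nabla\u|^2+\lambda|\Dv\u|^2\big)\,dx\,ds=E(0).
\end{equation}
Global weak solutions were constructed in \cite{L2,FNP} for \eqref{CNS}. For \eqref{DNS} they were constructed in \cite{VY,LX,LV}, by means of the Bresch-Desjardins entropy \cite{BD}. The question is which of them satisfy \eqref{EED} or \eqref{EEC}.

\vskip0.3cm

For incompressible fluids, the classical sufficient conditions are $\u\in L^4(Q)$, due to J.-L. Lions \cite{JL}, and its extension by Shinbrot \cite{Sh}. Yu \cite{Yu} obtained the first compressible criteria. He assumed
\begin{equation}\label{Yucond}
\u\in L^p(0,T;L^q(\O)),\qquad \frac1p+\frac1q\le\frac5{12},\qquad q\geq6,
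\end{equation}
and some extra integrability of the initial velocity. He also assumed $0<\underline\rho\le\rho\le\bar\rho$ for \eqref{DNS}, and $\rho\le\bar\rho$ and $\nabla\sr\in L^\infty(0,T;L^2)$ for \eqref{CNS}. Domains with boundary were treated in \cite{CLWX}. The condition $\u\in L^4(Q)$ was reached in \cite{NNT,WY} for densities bounded above and below, and in \cite{YWW} with vacuum, under a condition on $\nabla\sr$. The upper bound on the density was traded for other integrability conditions in \cite{YWY}. Most recently, Chen, Zhang, Zhang and Zheng \cite{CZZZ} obtained Shinbrot-type criteria for both systems. For \eqref{CNS} they also require $\rho\le\bar\rho$, $\nabla\sr\in L^\infty(0,T;L^{3/2})$ and a condition on the initial velocity.

In three dimensions, all these criteria ask more of the velocity than the energy provides. We show that such a requirement can be dropped. The closest precedent is incompressible: Kukavica \cite{K} proved that a square integrable pressure implies the energy equality. In a compressible fluid the pressure is a function of the density, which suggests that a condition on the density should suffice. The obstacle is that the time derivative acts on $\rho\u$, and $\rho$ may be rough or vanish.

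\vskip0.3cm

We use the following notions of solution. No energy inequality is assumed.

\begin{Definition}\label{weak}
A pair $(\rho,\u)$ is a \emph{weak solution} of \eqref{CNS} or \eqref{DNS} if the equations hold in $\mathcal D'(Q)$,
$$\rho\ge0,\qquad \rho\in L^\infty(0,T;L^\gamma),\qquad \sr\u\in L^\infty(0,T;L^2),$$
and
\begin{itemize}
\item for \eqref{CNS}: $\u\in L^2(0,T;H^1)$;
\item for \eqref{DNS}: $\nabla\sr\in L^\infty(0,T;L^2)$, $\nabla\rho^{\gamma/2}\in L^2(Q)$ and $\sr\nabla\u\in L^2(Q)$.
\end{itemize}
As in \cite{LV}, the last condition means that
\begin{equation}\label{defT}
\partial_j(\rho u_i)=2\sr u_i\,\partial_j\sr+\sr\,\mathbb T_{ij}\quad\text{for some }\mathbb T\in L^2(Q).
\end{equation}
For \eqref{DNS} we write $\nabla\u=\mathbb T/\sr$ on $\{\rho>0\}$, and set $\u=0$, $\nabla\u=0$ on $\{\rho=0\}$.
\end{Definition}

By the equations, $\rho$ and $\m=\rho\u$ have representatives that are weakly continuous on $[0,T]$ with values in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$. We always use them, and this gives the meaning of \eqref{data}. By lower semicontinuity, for \emph{every} $t$ we have $\m(t)=0$ a.e.\ on $\{\rho(t)=0\}$, and $\mathcal K(t)=\int_{\{\rho>0\}}|\m|^2/(2\rho)$ and $\mathcal U(t)$ are finite.

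\begin{Definition}\label{ren}
A weak solution of \eqref{DNS} is \emph{renormalized} if there is a constant $C$ with the following property. For each $i$ and each $\vf\in C^2(\R)$ with $\vf'$ compactly supported, the distribution
$$
(\rho\vf(u_i))_t+\Dv(\rho\u\vf(u_i))+\vf'(u_i)\partial_iP-\Dv\big(\vf'(u_i)\rho(\DD\u)_i\big)
$$
is a measure on $Q$ of total variation at most $C\|\vf''\|_{L^\infty}$. Here $(\DD\u)_i$ is the $i$-th row of $\DD\u$.
\end{Definition}

This is part of the definition introduced by Lacroix-Violet and Vasseur \cite{LV}. They proved \cite[Theorem 1.1, with $\kappa=0$]{LV} that a global renormalized weak solution exists whenever
\begin{equation}\label{finite}
E(0)<\infty,\qquad \nabla\sqrt{\rho_0}\in L^2(\O).
\end{equation}
Their construction bounds the measure but does not identify it. Our main result is the following.

\begin{Theorem}\label{main}
Let $(\rho,\u)$ be a weak solution of \eqref{DNS}. If $N=3$ and $\gamma>3$, assume that $\rho\in L^{2\gamma-1}(Q)$. Suppose that one of the following holds:
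\begin{enumerate}
\item[(a)] $(\rho,\u)$ is renormalized;
\item[(b)] $\rho|\u|^4\in L^1(Q)$;
\item[(c)] $0<\underline\rho\le\rho\le\bar\rho<\infty$.
\end{enumerate}
Then \eqref{EED} holds for every $t\in[0,T]$.
\end{Theorem}

Case (a) and the existence theorem just quoted give a statement with no a posteriori hypothesis.

\begin{Corollary}
Let $N=2$ and $\gamma>1$, or $N=3$ and $1<\gamma\le3$. For all data satisfying \eqref{finite}, the problem \eqref{DNS}, \eqref{data} has a global weak solution that satisfies \eqref{EED} at every time.
\end{Corollary}

\begin{Remark}
Case (c) is \cite[Theorem 1.1]{Yu} without \eqref{Yucond} and without the condition on the initial velocity. In cases (a) and (b) the density may vanish and may be unbounded.
\end{Remark}

For constant viscosities we need neither a derivative of the density nor a pointwise bound on it.

\begin{Theorem}\label{const}
Let $(\rho,\u)$ be a weak solution of \eqref{CNS} such that
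\begin{equation}\label{condC}
P\in L^2(Q),\qquad \rho\u\in L^2(Q).
\end{equation}
Then \eqref{EEC} holds for every $t\in[0,T]$. The second condition in \eqref{condC} follows from the first if $N=3$ and $\gamma\ge2$, or if $N=2$ and $\gamma>3/2$. For every $\gamma>1$, both conditions hold if $\rho\in L^{\max\{4,2\gamma\}}(Q)$, in particular if $\rho$ is bounded.
\end{Theorem}

In view of Theorem \ref{main}, one might expect every weak solution of \eqref{DNS} to satisfy \eqref{EED}, at least when its density is bounded. This is false.

\begin{Theorem}\label{counter}
Let $N=3$, $\gamma>1$, and let $e:[0,T]\to(0,\infty)$ be continuous. There is a weak solution of \eqref{DNS} with $\sr\in C([0,T];H^1)$ and $\sr\u\in C([0,T];L^2)$ such that
$$0\le\rho\le1,\qquad \sr\nabla\u=0,\qquad E(t)=e(t)\quad\text{for all }t\in[0,T].$$
\end{Theorem}

\begin{Remark}
If $e$ is strictly decreasing, this solution satisfies the energy inequality, and it does so strictly. Thus in three dimensions the lower bound in (c) cannot be removed, and there are weak solutions that are not renormalized.
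\end{Remark}

\begin{Remark}
Some cases remain open. For \eqref{DNS}, we do not know whether every weak solution is renormalized when $N=2$, nor whether $\rho\in L^{2\gamma-1}(Q)$ is needed when $N=3$ and $\gamma>3$. For \eqref{CNS}, the known a priori estimates do not give $P\in L^2(Q)$, so Theorem \ref{const} is a conditional result. We do not know whether $P\in L^2(Q)$ alone suffices for small $\gamma$.
\end{Remark}

\vskip0.3cm

In Theorems \ref{main} and \ref{const} we first balance a truncated kinetic energy, of linear growth in $\u$, and remove the truncation at the very end. For Theorem \ref{main} we combine the renormalization and the density cutoffs of \cite{VY,LV} with density-weighted averages, as in \cite{LS,NNT}, and with the convexity argument of Alt and Luckhaus \cite{AL}. For Theorem \ref{const} we regularize the velocity through an obstacle problem weighted by $\rho$, which is insensitive to vacuum. Theorem \ref{counter} is proved by an iteration on subsolutions in the spirit of De Lellis and Sz\'ekelyhidi \cite{DLS}; see \cite{CVY} for positive Reynolds stresses in gas dynamics. Building blocks concentrated on tubes or on moving balls appear in \cite{DS,BCD}. Ours are light, fast, rigid droplets that circulate in thin tunnels of vacuum. They produce no dissipation, and the tunnels cost little in $\|\nabla\sr\|_{L^2}$ because curves have zero capacity in three dimensions.

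\section{Proof of main results}

We prove Theorem \ref{main}(a), (b) in subsection 2.1, Theorem \ref{const} and Theorem \ref{main}(c) in subsection 2.2, and Theorem \ref{counter} in subsection 2.3.

We fix cutoffs $\chi_j\in C_c^\infty(0,\infty)$ with $0\le\chi_j\uparrow1$, $|r\chi_j'(r)|\le C$, and $r\chi'_j(r)\to0$ for each $r$. We write $g^\delta$ for the convolution in $x$ with a standard mollifier. The commutator lemma \cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{L1} states that
\begin{equation}\label{comm}
\Dv(g^\delta\u)-\Dv(g\u)^\delta\to0\ \text{ in }L^1(Q)\quad\text{if }g\in L^2(Q),\ \u\in L^2(0,T;H^1).
\end{equation}
The internal energy is treated in the usual way.

\begin{Lemma}\label{internal}
Let $(\rho,\u)$ be a weak solution of \eqref{DNS}, or a weak solution of \eqref{CNS} with $\rho\in L^2(Q)$. If $P\Dv\u\in L^1(Q)$, then for every $t\in[0,T]$,
$$\mathcal U(t)-\mathcal U(0)=-\int_0^t\!\!\int_\O P\Dv\u .$$
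\end{Lemma}

\begin{proof}
Let $\beta_j(r)=\int_0^r\chi_j(s)s^{\gamma-2}ds$ and $B_j(r)=r\beta_j(r)$. Then $B_j'$ is bounded and $rB_j'-B_j=\chi_j(r)r^\gamma$. We claim that
$$\int_\O B_j(\rho)\Big|_0^t=-\int_0^t\!\!\int_\O\chi_j(\rho)P\Dv\u .$$
For \eqref{CNS}, multiply the mollified continuity equation by $B_j'(\rho^\delta)$ and use \eqref{comm}. For \eqref{DNS}, \eqref{defT} gives
\begin{equation}\label{rhot}
\rho_t=-\rho\Dv\u-2\sr\u\cdot\nabla\sr\in L^1(Q),
\end{equation}
so the Sobolev chain and product rules give $B_j(\rho)_t+\Dv(\beta_j(\rho)\rho\u)=-\chi_j(\rho)P\Dv\u$. This proves the claim. Now let $j\to\infty$, using $B_j(r)\uparrow r^\gamma/(\gamma-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, cases (a) and (b)}

We may assume that the total mass is positive. We first note that
\begin{equation}\label{rhoint}
\rho\in L^{2\gamma-1}(Q).
\end{equation}
If $N=2$, this follows from $\sr\in L^\infty(0,T;H^1)$. If $N=3$, then $\rho^{\gamma/2}\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^{10/3}(Q)$, and $2\gamma-1\le5\gamma/3$ for $\gamma\le3$. For $\gamma>3$ it is assumed.

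Fix $i$, and put
$$w=u_i,\qquad \G=\sr(\DD\u)_i-\rho^{\gamma-1/2}{\bf e}_i .$$
By \eqref{rhoint}, $\G\in L^2(Q)$. The $i$-th momentum equation reads
$$(\rho w)_t+\Dv(\rho\u w)=\Dv(\sr\,\G).$$

\begin{Lemma}\label{chain}
Let $\vf\in C^1(\R)$ have a compactly supported derivative.
\begin{enumerate}
\item[(i)] If $\chi\in C_c^\infty(0,\infty)$, then $\chi(\rho)\vf(w)\in L^\infty(Q)\cap L^2(0,T;H^1)$, with gradient $\chi'(\rho)\vf(w)\nabla\rho+\chi(\rho)\vf'(w)\nabla w$.
\item[(ii)] If $g$ is $\rho$, $P$ or a component of $\rho\u$, then $\nabla(g\vf(w))=\vf(w)\nabla g+g\vf'(w)\nabla w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $(r,z)\mapsto\chi(r)\vf(z/r)$ is $C^1$ with bounded derivatives, and $\rho,\rho w\in W^{1,1}(\O)$ for a.e.\ $t$. So (i) follows from the chain rule and \eqref{defT}.

In (ii) we have $\nabla g\in L^1(Q)$ and $g=\sr h$ with $h\in L^2(Q)$. The product rule applies to $g\cdot\chi_j(\rho)\vf(w)$, because all the resulting terms are integrable. The term containing $\chi_j'$ is $2\vf(w)h\,\rho\chi_j'(\rho)\nabla\sr$, and it tends to zero in $L^1$. Since $\nabla g=0$ a.e.\ on $\{\rho=0\}$, we obtain (ii) as $j\to\infty$.
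\end{proof}

For $\vf$ as in Definition \ref{ren}, set
$$\mathcal R_\vf=(\rho\vf(w))_t+\Dv\big(\rho\u\vf(w)-\vf'(w)\sr\,\G\big).$$
By Lemma \ref{chain}(ii) with $g=P$, this differs from the distribution in Definition \ref{ren} by $\vf''(w)P\partial_iw$, and $P\nabla w\in L^1(Q)$. Hence the solution is renormalized if and only if, for each $i$,
\begin{equation}\label{Rbound}
|\mathcal R_\vf|(Q)\le C\|\vf''\|_{L^\infty}.
\end{equation}

In this subsection $g_\eps=e^{\eps\Delta}g$. The heat kernel is positive, so $\rho_\eps\ge c_\eps>0$. By Cauchy-Schwarz,
\begin{equation}\label{CS}
|(\sr h)_\eps|^2\le\rho_\eps\,(|h|^2)_\eps .
\end{equation}
We use dominated convergence in the following form: a sequence that converges a.e., and is dominated by a sequence converging in $L^1$, converges in $L^1$.

\vskip0.2cm\noindent{\bf Case (a).}
Let $\tau$ be a smooth function with $\tau(s)=s$ for $|s|\le1$, $0\le\tau'\le1$, and $\tau'$ compactly supported. Put $\tau_k=k\tau(\cdot/k)$ and $W=\tau_k(w)$. By \eqref{Rbound},
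\begin{equation}\label{Weq}
(\rho W)_t+\Dv\big(\rho\u W-\tau_k'(w)\sr\,\G\big)=\mathcal R_{\tau_k},\qquad|\mathcal R_{\tau_k}|(Q)\le C/k .
\end{equation}
Let $\vf\in C^2(\R)$ be even and convex, with $\vf(0)=0$ and $\vf''$ compactly supported, and let $L=\|\vf'\|_{L^\infty}$. The function $r\vf(z/r)$ is Lipschitz on $\{r>0\}$, and its $z$-derivative is bounded by $L$. Define
$$\widetilde W=\frac{(\rho W)_\eps}{\rho_\eps},\qquad\widetilde w=\frac{(\rho w)_\eps}{\rho_\eps}.$$
Note that $|\widetilde W|\le Ck$.

Multiply the mollified equation \eqref{Weq} by $\vf'(\widetilde W)$, multiply the mollified continuity equation by $\vf(\widetilde W)-\widetilde W\vf'(\widetilde W)$, add, and integrate. To handle the measure, mollify in time as well, and remove that mollification with $\eps$ fixed. For a.e.\ $s<t$ this gives
\begin{equation}\label{approx}
\left|\int_\O\rho_\eps\vf(\widetilde W)\Big|_s^t-\int_s^t\!\!\int_\O I_\eps\right|\le\frac{CL}k,
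\end{equation}
where
$$I_\eps=\vf''(\widetilde W)\nabla\widetilde W\cdot\Big[(\rho\u W)_\eps-\widetilde W(\rho\u)_\eps-(\tau_k'(w)\sr\,\G)_\eps\Big].$$
For a.e.\ $t$ we also have
$$\int_\O\rho_\eps|\vf(\widetilde W)-\vf(\widetilde w)|\le L\int_\O\rho|W-w|\le\frac Lk\int_\O\rho w^2\le\frac{CL}k .$$
So we may replace $\widetilde W$ by $\widetilde w$ in the first term of \eqref{approx}. As $\int_\O\rho_\eps\vf(\widetilde w)$ is continuous on $[0,T]$, the resulting inequality holds for $s=0$ and every $t$.

Now let $\eps\to0$ with $k$ fixed. For every $t$, $\int_\O\rho_\eps\vf(\widetilde w)\to\int_\O\rho\vf(w)$. The function
$$\Theta=|\nabla\sr|^2+\rho|\nabla\u|^2+\rho|\u|^2+|\G|^2$$
is integrable and vanishes a.e.\ on $\{\rho=0\}$. By Lemma \ref{chain}(ii),
$$\rho_\eps\nabla\widetilde W=\big(2W\sr\nabla\sr+\rho\tau_k'(w)\nabla w\big)_\eps-2\widetilde W(\sr\nabla\sr)_\eps .$$
Hence \eqref{CS} gives $|\nabla\widetilde W|\le C_k(\Theta_\eps/\rho_\eps)^{1/2}$. It also bounds the bracket in $I_\eps$ by $C_k(\rho_\eps\Theta_\eps)^{1/2}$. Therefore
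$$|I_\eps|\le C_{k,\vf}\,\Theta_\eps .$$
In particular $I_\eps\to0$ a.e.\ on $\{\rho=0\}$. Almost everywhere on $\{\rho>0\}$, we have $\widetilde W\to W$ and $\nabla\widetilde W\to\tau_k'(w)\nabla w$, and the bracket tends to $-\tau_k'(w)\sr\,\G$. Thus
$$I_\eps\to-\vf''(W)\,\tau_k'(w)^2\,\G\cdot\sr\nabla w\quad\text{in }L^1(Q).$$
Letting $k\to\infty$ next, we find
$$\int_\O\rho\vf(w)\Big|_0^t=-\int_0^t\!\!\int_\O\vf''(w)\,\G\cdot\sr\nabla w .$$
Finally let $\vf''\uparrow1$ and sum over $i$:
$$\mathcal K(t)-\mathcal K(0)=-\int_0^t\!\!\int_\O\rho|\DD\u|^2+\int_0^t\!\!\int_\O P\Dv\u .$$
Lemma \ref{internal} now gives \eqref{EED}.

\vskip0.2cm\noindent{\bf Case (b).}
We show that the solution is renormalized. By assumption,
$$\J=\G-\sr\,w\u\in L^2(Q),\qquad(\rho w)_t=\Dv(\sr\,\J).$$

\emph{Step 1.} Let $b\in C_c^\infty(0,\infty)$ and $V=b(\rho)\rho w\in L^4(Q)$. We claim that
\begin{equation}\label{Veq}
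V_t=\Dv\big(b(\rho)\sr\,\J\big)+b'(\rho)\big(\rho w\rho_t-\sr\,\J\cdot\nabla\rho\big),
\end{equation}
where the last term is in $L^1(Q)$. The corresponding identity for $b(\rho_\eps)(\rho w)_\eps$ is elementary. Its last term is
$$b'(\rho_\eps)\big((\rho w)_\eps(\rho_t)_\eps-(\sr\,\J)_\eps\cdot\nabla\rho_\eps\big).$$
Where $b'(\rho_\eps)\ne0$, $\rho_\eps$ is bounded. There, H\"older's inequality and \eqref{rhot} give
$$|(\rho w)_\eps|\le C(\rho|\u|^4)_\eps^{1/4},\qquad
|(\rho_t)_\eps|\le C\big(1+(\rho|\u|^4)_\eps^{1/4}\big)\Theta_\eps^{1/2}.$$
Together with \eqref{CS}, this bounds the last term by $C(1+\rho|\u|^4+\Theta+|\J|^2)_\eps$. Dominated convergence yields \eqref{Veq}.

\emph{Step 2.} Let $\vf\in C^2(\R)$ be convex with $\vf''$ compactly supported. Let $\chi=\chi_j$, and choose $b=1$ near $\supp\chi$. The function $H(r,z)=\chi(r)r\vf(z/r)$ is convex in $z$. Its derivative $H_r$ vanishes for $r\notin\supp\chi$, is bounded at $z=0$, and is Lipschitz in $z$ uniformly in $r$. By Lemma \ref{chain}(i),
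$$\Psi:=H_z(\rho,V)=\chi(\rho)\vf'(w)\in L^\infty(Q)\cap L^2(0,T;H^1).$$
For $h$ of either sign, convexity gives, almost everywhere,
\begin{multline*}
H(\rho,V)(t+h)-H(\rho,V)(t)\ge\Psi(t)\big(V(t+h)-V(t)\big)\\
+\int_0^hH_r\big(\rho(t+s),V(t+h)\big)\rho_t(t+s)\,ds .
\end{multline*}
Multiply by $\xi/|h|$, where $0\le\xi\in C_c^\infty(Q)$, and integrate over $Q$. By \eqref{Veq}, the quotient $(V(t+h)-V(t))/h$ is the divergence of a field converging in $L^2$, plus a function converging in $L^1$. So we can pass to the limit in the term containing $\Psi$. The last term also converges: after shifting $t$ by $s$, use that $\rho_t{\bf 1}_{\{\rho\in\supp\chi\}}\in L^{4/3}(Q)$ by \eqref{rhot}, and that translations are continuous in $L^4$.

The limits $h\downarrow0$ and $h\uparrow0$ give opposite inequalities. Hence, with $\chi=\chi(\rho)$ and $\vf=\vf(w)$,
\begin{equation}\label{local}
\begin{split}
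(\chi\rho\vf)_t={}&\Dv(\chi\vf'\sr\,\J)-\chi\vf''\sr\,\J\cdot\nabla w+\chi(\vf-w\vf')\rho_t\\
&+\rho\chi'\big(\vf\rho_t-2\vf'\J\cdot\nabla\sr\big).
\end{split}
\end{equation}

\emph{Step 3.} Every $\vf$ in Definition \ref{ren} is the difference of two convex functions as in Step 2, so \eqref{local} holds for it. Such a $\vf$ is bounded, so the second line of \eqref{local} tends to zero in $L^1$ as $j\to\infty$. By Lemma \ref{chain}(ii),
$$(\vf-w\vf')\rho_t=-\Dv\big((\vf-w\vf')\rho\u\big)-w\vf''\rho\u\cdot\nabla w .$$
Substituting this and the definition of $\J$, we obtain $\mathcal R_\vf=-\vf''(w)\,\G\cdot\sr\nabla w$. Thus \eqref{Rbound} holds, and case (a) applies.

\subsection{Proof of Theorem \ref{const} and of Theorem \ref{main}(c)}

Both results follow from one identity for the kinetic energy.

\begin{Proposition}\label{kinetic}
Let $(\rho,\u)$ be a weak solution of either system, and write its momentum equation as
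$$\m_t+\Dv(\m\otimes\u)=\Dv F .$$
If $\u\in L^2(0,T;H^1)$ and $\rho,\m,F\in L^2(Q)$, then for every $t\in[0,T]$,
$$\mathcal K(t)-\mathcal K(0)=-\int_0^t\!\!\int_\O F:\nabla\u .$$
\end{Proposition}

For $k>0$ let $\mathcal C_k=\{\v\in H^1(\O;\R^N):|\v|\le k\}$. For $0<\eps\le1$ and $r,\n\in L^1(\O)$ with $r\ge0$, define
$$\mathcal I_{r,\n}(\v)=\int_\O\Big(\n\cdot\v-\frac r2|\v|^2-\frac\eps2|\nabla\v|^2\Big),\qquad
\mathcal J(r,\n)=\max_{\v\in\mathcal C_k}\mathcal I_{r,\n}(\v).$$
The maximum is attained, by the direct method. We also write
$$\mathcal B(\v)_{ij}=\partial_i\v\cdot\partial_j\v-\tfrac12\delta_{ij}|\nabla\v|^2 .$$

\begin{Lemma}\label{obstacle}
Let $\v$ and $\v'$ be maximizers for $(r,\n)$ and $(r',\n')$. Then
\begin{equation}\label{stab}
|\mathcal J(r,\n)-\mathcal J(r',\n')|+\eps\|\nabla(\v-\v')\|_{L^2}^2\le C_k\big(\|r-r'\|_{L^1}+\|\n-\n'\|_{L^1}\big).
\end{equation}
If $r,\n\in L^2(\O)$, then $\v\in H^2$,
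\begin{equation}\label{L4}
\eps\|\mathcal B(\v)\|_{L^2}\le C_k\big(\|r\|_{L^2}+\|\n\|_{L^2}\big),
\end{equation}
and, for every $\u\in H^1(\O;\R^N)$,
\begin{equation}\label{Noether}
\int_\O(\n-r\v)\cdot(\u\cdot\nabla)\v=\eps\int_\O\mathcal B(\v):\nabla\u .
\end{equation}
The constants do not depend on $\eps$.
\end{Lemma}

\begin{proof}
On $\mathcal C_k$, the difference $|\mathcal I_{r,\n}-\mathcal I_{r',\n'}|$ is bounded by the right side of \eqref{stab}. By concavity, $\mathcal I_{r,\n}(\v)-\mathcal I_{r,\n}(\v')\ge\frac\eps2\|\nabla(\v-\v')\|_{L^2}^2$. These two facts give \eqref{stab}.

Let $\f=\n-r\v\in L^2$. The maximizer satisfies
\begin{equation}\label{VI}
\int_\O\f\cdot(\z-\v)-\eps\nabla\v:\nabla(\z-\v)\le0\qquad\text{for all }\z\in\mathcal C_k .
\end{equation}
Following Brezis and Stampacchia \cite{BS}, take $\z=(1-h\Delta)^{-1}\v$ with $h>0$. It belongs to $\mathcal C_k$, because the resolvent kernel is a probability density. Since $\z-\v=h\Delta\z$, we get
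$$\eps\|\Delta\z\|_{L^2}^2+\eps h\|\nabla\Delta\z\|_{L^2}^2\le-\int_\O\f\cdot\Delta\z .$$
Letting $h\to0$ gives $\eps\|\Delta\v\|_{L^2}\le\|\f\|_{L^2}$. The inequality $\|\nabla\v\|_{L^4}^2\le C\|\v\|_{L^\infty}\|\Delta\v\|_{L^2}$ then gives \eqref{L4}.

Now \eqref{VI} reads $\int_\O(\f+\eps\Delta\v)\cdot(\z-\v)\le0$, and by density this holds for all measurable $\z$ with $|\z|\le k$. So, almost everywhere, $\f+\eps\Delta\v$ vanishes where $|\v|<k$ and is parallel to $\v$ where $|\v|=k$. On the latter set $\v\cdot\partial_j\v=0$ a.e. Therefore
$$\f\cdot\partial_j\v=-\eps\Delta\v\cdot\partial_j\v=-\eps\sum_i\partial_i\mathcal B(\v)_{ij}\quad\text{a.e.}$$
Multiply by $u_j\in H^1\subset L^4$, sum over $j$, and integrate by parts. This gives \eqref{Noether}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kinetic}]
Fix $k$ and a smooth vector field $\psi$ on $[0,T]\times\O$. Its role is to control the maximizer in the vacuum. Put
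$$\n=\m-\eps\Delta\psi,\qquad F_\eps=F-\eps(\nabla\psi_t+\Delta\psi\otimes\u).$$
Then $\n_t+\Dv(\n\otimes\u)=\Dv F_\eps$. By \eqref{comm},
$$\rho^\delta_t+\Dv(\rho^\delta\u)=s_\delta,\qquad\n^\delta_t+\Dv(\n^\delta\otimes\u)=\Dv F_\eps^\delta+{\bf s}_\delta,$$
where $s_\delta,{\bf s}_\delta\to0$ in $L^1(Q)$ as $\delta\to0$.

Let $\v_\delta(t)$ be a maximizer for $(\rho^\delta(t),\n^\delta(t))$, and let $y(t)=\mathcal J(\rho^\delta(t),\n^\delta(t))$. By \eqref{stab}, $y$ is absolutely continuous on $[0,T]$. The function $s\mapsto y(s)-\mathcal I_{\rho^\delta(s),\n^\delta(s)}(\v_\delta(t))$ has a minimum at $s=t$. Hence, for a.e.\ $t$,
\begin{align*}
y'&=\int_\O\n^\delta_t\cdot\v_\delta-\tfrac12\rho^\delta_t|\v_\delta|^2\\
&=\int_\O(\n^\delta-\rho^\delta\v_\delta)\cdot(\u\cdot\nabla)\v_\delta-F_\eps^\delta:\nabla\v_\delta+{\bf s}_\delta\cdot\v_\delta-\tfrac12s_\delta|\v_\delta|^2 .
\end{align*}
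We rewrite the first term by \eqref{Noether}, integrate in time, and let $\delta\to0$. The last two terms disappear because $|\v_\delta|\le k$. By \eqref{stab}, $\nabla\v_\delta\to\nabla\v$ in $L^2(Q)$, where $\v(t)$ is a maximizer for $(\rho(t),\n(t))$. By \eqref{L4}, $\mathcal B(\v_\delta)\rightharpoonup\mathcal B(\v)$ in $L^2(Q)$. So, for every $t$,
\begin{equation}\label{Jid}
\mathcal J(\rho,\n)\Big|_0^t=\int_0^t\!\!\int_\O\eps\mathcal B(\v):\nabla\u-F_\eps:\nabla\v .
\end{equation}

For a.e.\ $t$, completing the squares shows that $\v$ minimizes
$$\int_\O\rho|\u-\v|^2+\eps|\nabla(\v-\psi)|^2$$
over $\mathcal C_k$. Let $\u_k\in\mathcal C_k$ be the pointwise projection of $\u$ onto the closed ball of radius $k$. Since $|\u-\u_k|\le|\u-\v|$, comparison with $\u_k$ gives
\begin{equation}\label{compare}
\|\nabla(\v-\psi)\|_{L^2(Q)}\le\|\nabla(\u_k-\psi)\|_{L^2(Q)} .
\end{equation}

Now let $\eps\to0$. By \eqref{compare}, $\eps\mathcal B(\v)\to0$ in $L^1(Q)$. By \eqref{L4}, it is bounded in $L^2(Q)$. Hence it tends to zero weakly in $L^2(Q)$. Moreover $F_\eps\to F$ in $L^2(Q)$, and for every $t$,
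$$\mathcal J(\rho(t),\n(t))\to\mathcal K_k(t):=\sup_{|\z|\le k}\int_\O\m(t)\cdot\z-\tfrac12\rho(t)|\z|^2 .$$
Here the supremum is the same over smooth and over measurable $\z$. From \eqref{Jid} and \eqref{compare} we deduce
$$\left|\mathcal K_k(t)-\mathcal K_k(0)+\int_0^t\!\!\int_\O F:\nabla\u_k\right|\le2\|F\|_{L^2(Q)}\|\nabla(\u_k-\psi)\|_{L^2(Q)} .$$
Since $\psi$ is arbitrary, the left side is zero. As $k\to\infty$, we have $\mathcal K_k(t)\uparrow\mathcal K(t)$ and $\nabla\u_k\to\nabla\u$ in $L^2(Q)$. The proposition follows.
\end{proof}

In case (c) of Theorem \ref{main}, \eqref{defT} shows that $\u\in L^2(0,T;H^1)$. Proposition \ref{kinetic} applies with $F=\rho\DD\u-PI$, and Lemma \ref{internal} gives \eqref{EED}. This completes the proof of Theorem \ref{main}.

Under \eqref{condC} we have $\rho\in L^2(Q)$. Proposition \ref{kinetic} applies with $F=2\mu\nabla\u+(\lambda\Dv\u-P)I$, and Lemma \ref{internal} gives \eqref{EEC}.

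For the remaining assertions of Theorem \ref{const}, suppose that $\rho\in L^s(Q)$ with $s>3$. Put $\theta=2/(s+1)$ and $q=2(s-1)/(s-3)$. Then $\rho^2|\u|^2=(\rho|\u|^2)^\theta(\rho^s)^\theta(|\u|^q)^{1-2\theta}$, so
$$\|\rho\u\|_{L^2(\O)}^2\le\|\sr\u\|_{L^2(\O)}^{2\theta}\,\|\rho\|_{L^s(\O)}^{s\theta}\,\|\u\|_{L^q(\O)}^{2(1-\theta)} .$$
The right side is integrable in time if $H^1\subset L^q$. This holds for all $s>3$ when $N=2$, and for $s\ge4$ when $N=3$. Taking $s=2\gamma$ or $s=4$ completes the proof of Theorem \ref{const}.

\subsection{Proof of Theorem \ref{counter}}

From now on $N=3$, and the words even and odd refer to $x\mapsto-x$. We impose this symmetry so that all forces have zero mean.

A \emph{subsolution} is a triple $(a,\u,R)$ on $[0,T]\times\O$ with the following properties. The function $a$ is smooth and even, with $0\le a\le1$. The field $\u$ is smooth and odd. The matrix field $R$ is continuous, even, symmetric and positive definite. With $\rho=a^2$,
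\begin{gather}
a_t+\u\cdot\nabla a=0,\qquad a\nabla\u=0,\label{S1}\\
\rho(\u_t+\u\cdot\nabla\u)+\nabla\rho^\gamma+\Dv R=0,\label{S2}\\
\int_\O\Big(\frac12\rho|\u|^2+\frac{\rho^\gamma}{\gamma-1}+\frac12\tr R\Big)dx=e(t).\label{S3}
\end{gather}
Note that \eqref{S1} implies the continuity equation. A first subsolution is given by a small positive constant $a$, $\u=0$, and the multiple $R(t)$ of the identity determined by \eqref{S3}.

\begin{Proposition}\label{step}
For every subsolution $(a,\u,R)$ and every $\delta>0$ there is a subsolution $(a',\u',R')$ such that, for all $t\in[0,T]$,
\begin{gather*}
\int_\O\tr R'\le\delta,\qquad\|a'-a\|_{H^1}\le\delta,\qquad\big|\{x:(a',\u')\ne(a,\u)\}\big|\le\delta,\\
\|a'\u'-a\u\|_{L^2}\le\Big(\int_\O\tr R\Big)^{1/2}+\delta .
\end{gather*}
\end{Proposition}

There is no free pressure to absorb a negative part of the new stress, and the errors will be small only in a weak sense. The next lemma represents such errors by stresses that are almost positive.

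\begin{Lemma}\label{positive}
Let $\f_n$ be continuous odd vector fields on $[0,T]\times\O$. Suppose that there is a constant $C_1$ such that, for every smooth $\psi$ on $\O$,
$$\lim_{n\to\infty}\|\psi*\f_n\|_{L^\infty(Q)}=0,\qquad\limsup_{n\to\infty}\big\|\psi*|\f_n|\big\|_{L^\infty(Q)}\le C_1\|\psi\|_{L^1},$$
where $*$ is convolution in $x$. Let $\epsilon>0$. For all large $n$ there is a continuous, even, symmetric matrix field $S$ such that
$$\Dv S=\f_n,\qquad S\ge-\epsilon I,\qquad\sup_t\Big|\int_\O\tr S\Big|\le\epsilon .$$
\end{Lemma}

\begin{proof}
Let $0<\ell<1/2$. Let $g$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$, and supported in $[0,\ell)$. For $v\in\R^3$ and $\omega=x/|x|$, put
$$K(x;v)=\frac3{4\pi}\,g(|x|)\,\frac{|v|+v\cdot\omega}{|x|^2}\,\omega\otimes\omega\ \ge0 .$$
Then $\int\tr K\,dx\le3\ell|v|$. Integrating by parts along rays, and using $\int_{\mathbb S^2}(|v|+v\cdot\omega)\,\omega\,d\omega=\frac{4\pi}3v$, we find
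$$\Dv K(\cdot;v)=v\,\delta_0+|v|\nabla\psi+Av,$$
where $\delta_0$ is the Dirac mass and
$$\psi(x)=-\frac3{4\pi}\int_{|x|}^\infty\frac{g'(s)}{s^2}\,ds,\qquad A(x)=\frac3{4\pi}\frac{g'(|x|)}{|x|^2}\,\omega\otimes\omega .$$
Both $\psi$ and $A$ are smooth, even, and supported in the ball of radius $\ell$. Moreover $\psi\ge0$ and $\int\psi=\int_0^\infty g\le\ell$.

For a field ${\bf h}$ of zero mean, let $\mathcal A{\bf h}=\nabla\z+\nabla\z^T-(\Dv\z)I$, where $\Delta\z={\bf h}$. Then $\Dv\mathcal A{\bf h}={\bf h}$, and $\mathcal A$ is bounded on $L^\infty$. The field $A*\f_n$ is odd, so it has zero mean. Set
$$S(t,x)=\int K\big(y;\f_n(t,x-y)\big)\,dy-(\psi*|\f_n|)I-\mathcal A(A*\f_n).$$
This field is continuous and even, and $\Dv S=\f_n$. The first term is positive semidefinite, and the integral of its trace is at most $3\ell\|\f_n(t)\|_{L^1}\le3C_1\ell+o(1)$. The other two terms are bounded in $L^\infty(Q)$ by $C_1\ell+o(1)$. Choose $\ell$ small, and then $n$ large.
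\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Choose $\eta>0$ with $10\eta\le\delta$ and $R\ge3\eta I$. Let $\Phi_t$ be the flow of $\u$. It satisfies $\Phi_t(-y)=-\Phi_t(y)$.

\emph{Step 1: the stress as a superposition of loops.}
The matrix field
$$\widetilde R(t,y)=\det\nabla\Phi_t(y)\ \nabla\Phi_t(y)^{-1}\big(R(t,\Phi_t(y))-2\eta I\big)\nabla\Phi_t(y)^{-T}$$
is continuous and positive definite. Freeze its values by a fine smooth partition of unity made of squares, and write each frozen value as a sum of three positive semidefinite matrices of rank two. This approximates $\widetilde R$ uniformly, as closely as we wish, by a finite sum
$$\sum_k\alpha_k(t,y)^2\,\tfrac12(\xi_k\otimes\xi_k+\xi_k^*\otimes\xi_k^*).$$
Here the $\alpha_k$ are smooth, and each pair $\xi_k,\xi_k^*$ consists of two linearly independent constant vectors.

Let $q_k(\phi)=\xi_k\cos\phi+\xi_k^*\sin\phi$. For $\Lambda>0$ and $z\in\O$, consider the moving loops
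$$\Gamma=\Gamma_{k,z}(t,\phi)=\Phi_t(z+\Lambda q_k(\phi)).$$
Primes on $q_k$ and $\Gamma$ denote derivatives in $\phi$. For a function $h$ of $(t,k,z,\phi)$, write
$$\av{h}=\frac1{2\pi\Lambda^2}\sum_k\int_\O\int_0^{2\pi}\alpha_k(t,z)^2\,h\,d\phi\,dz .$$
Define $R^\flat$ by requiring $\int_\O R^\flat:Y\,dx=\av{\Gamma'\otimes\Gamma':Y(\Gamma)}$ for all continuous matrix fields $Y$. A change of variables shows that $R^\flat(t,\Phi_t(y))$ equals
$$\frac{\nabla\Phi_t(y)}{\det\nabla\Phi_t(y)}\Big(\frac1{2\pi}\sum_k\int_0^{2\pi}\alpha_k(t,y-\Lambda q_k)^2\,q_k'\otimes q_k'\,d\phi\Big)\nabla\Phi_t(y)^T .$$
Thus $R^\flat$ is smooth. We fix the approximation and a small $\Lambda$ so that the ellipses $z+\Lambda q_k$ are embedded in $\O$ and $\eta I\le R-R^\flat\le3\eta I$. Since $R$ is even, the even part $R^\sharp$ of $R^\flat$ also satisfies
\begin{equation}\label{gap}
\eta I\le R-R^\sharp\le3\eta I .
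\end{equation}
Integration by parts in $\phi$ gives, for every continuous vector field $X$,
\begin{equation}\label{loop}
\av{\Gamma''\cdot X(\Gamma)}=\int_\O\Dv R^\flat\cdot X .
\end{equation}
Each map $z\mapsto\Gamma_{k,z}(t,\phi)$ is a diffeomorphism with Jacobian bounded below. So there is a constant $C_0$ such that
\begin{equation}\label{dens}
\av{|\Gamma''|\,\psi(\Gamma)}\le C_0\int_\O\psi\qquad\text{for continuous }\psi\ge0 .
\end{equation}

\emph{Step 2: the droplets.}
Let $n$ be a large integer. For each $k$, choose one point $z$ in each of the $n^3$ cubes of side $1/n$ that tile $\O$. We do this so that all the ellipses $\pm(z+\Lambda q_k)$ are pairwise disjoint. This is possible, choosing the points one at a time. Indeed, in three dimensions, the set of $z$ for which $z+\Lambda q_k$ meets a given smooth curve, or meets its own reflection, has measure zero. Let $\Sigma$ be the union of these ellipses.

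Let $M\ge n$. The droplets are indexed by $p=(k,z,j,\pm)$, where $z$ is one of the points chosen for $k$ and $1\le j\le n$. They have positions and common mass
$$x_p(t)=\pm\Gamma_{k,z}\Big(t,\frac{2\pi j}n+M\int_0^t\alpha_k(s,z)\,ds\Big),\qquad\sigma=\frac1{2n^4\Lambda^2M^2}.$$
With constants independent of $n$ and $M$,
$$\dot x_p=\pm M\alpha_k\Gamma'+O(1),\qquad\ddot x_p=\pm M^2\alpha_k^2\Gamma''+O(M).$$
On each loop the $n$ phases are equally spaced at all times. Hence, up to $O(1/M)$, the sums below are Riemann sums for the averages $\av{\cdot}$ over the loops and their reflections. By \eqref{loop} and \eqref{dens}, as $n\to\infty$,
\begin{equation}\label{Riemann}
\begin{gathered}
\sigma\sum_p\ddot x_p\cdot X(x_p)\to\int_\O\Dv R^\sharp\cdot X,\qquad\sigma\sum_p|\dot x_p|^2\to\int_\O\tr R^\sharp,\\
\sigma\sum_p|\ddot x_p|\,\psi(x_p)\le C_0\int_\O\psi+o(1)\qquad(\psi\ge0).
\end{gathered}
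\end{equation}
This holds uniformly in $t$, in $M\ge n$, and for $X$ and $\psi$ in compact subsets of $C(\O)$.

\emph{Step 3: the tunnels.}
A finite union of smooth curves has zero $H^1$ capacity in three dimensions. So there is a smooth even function $\zeta_0$, with values in $[0,1]$ and vanishing near $\Sigma$, such that $\zeta(t)=\zeta_0\circ\Phi_t^{-1}$ satisfies
$$\|1-\zeta(t)\|_{H^1}+|\{\zeta(t)\ne1\}|\le1/n\qquad\text{for all }t .$$
The points $\Phi_t^{-1}(x_p(t))$ lie on $\Sigma$, and their mutual distances are bounded below independently of $t$ and $M$. So we can choose $r\le1/n$, independent of $M$, such that at each time the balls $B(x_p(t),3r)$ are disjoint and contained in $\{\zeta(t)=0\}$.

Let $\theta\ge0$ be smooth, radial and supported in $B(0,r)$, with $\int\theta^2=1$. Let $\kappa$ be smooth, radial and supported in $B(0,2r)$, with $\kappa=1$ on $B(0,3r/2)$. Define
$$\beta=\sqrt\sigma\sum_p\theta(x-x_p),\qquad a'=\zeta a+\beta,\qquad\u'=\u+\sum_p\kappa(x-x_p)(\dot x_p-\u).$$
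Finally choose $M\ge n$ so large that $\|\beta(t)\|_{C^1}\le1/n$ for all $t$.

The pair $(a',\u')$ is smooth, has the required parities, and satisfies $0\le a'\le1$. Outside the balls $B(x_p,2r)$ it equals $(\zeta a,\u)$, and $\zeta$ is transported by $\u$. In $B(x_p,3r)$ we have $a'=\sqrt\sigma\,\theta(x-x_p)$, and $\u'=\dot x_p$ near the support of this function. Hence $(a',\u')$ satisfies \eqref{S1}. Also,
$$a'\u'-a\u=(\zeta-1)a\u+\sqrt\sigma\sum_p\dot x_p\,\theta(x-x_p).$$
By \eqref{Riemann} and $R^\sharp\le R$, the three estimates of the proposition that involve $a'$ hold for large $n$.

\emph{Step 4: the new stress.}
Let $\rho'=(a')^2$. Replacing $(\rho,\u)$ by $(\rho',\u')$ changes the first two terms of \eqref{S2} by
\begin{align*}
{\bf h}_n={}&(\zeta^2-1)\rho(\u_t+\u\cdot\nabla\u)+\nabla\big((\zeta^{2\gamma}-1)a^{2\gamma}+\beta^{2\gamma}\big)\\
&+\sigma\sum_p\ddot x_p\,\theta^2(x-x_p).
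\end{align*}
This field is continuous and odd. Its first line tends to zero in $L^\infty(0,T;L^1)$, and $\theta^2$ is an approximate identity as $n\to\infty$. So \eqref{Riemann} shows that $\f_n=\Dv R^\sharp-{\bf h}_n$ satisfies the hypotheses of Lemma \ref{positive}, with $C_1=C_0+\|\Dv R^\sharp\|_{L^\infty}$.

Let $S$ be given by that lemma with $\epsilon=\eta/4$, and set
$$R'=R-R^\sharp+S+c(t)I .$$
Then $(a',\u',R')$ satisfies \eqref{S2} for any function $c$. We choose the continuous function $c$ for which \eqref{S3} holds. Uniformly in $t$,
$$\int_\O\rho'|\u'|^2=\int_\O\big(\rho|\u|^2+\tr R^\sharp\big)+o(1),\qquad\int_\O(\rho')^\gamma=\int_\O\rho^\gamma+o(1).$$
Hence $3c=-\int_\O\tr S+o(1)$, and $|c|\le\eta/4$ for large $n$. By \eqref{gap}, $R'\ge\frac\eta2I$ and $\int_\O\tr R'\le10\eta\le\delta$.
\end{proof}

We can now finish the proof of Theorem \ref{counter}. Apply Proposition \ref{step} repeatedly, with $\delta=4^{-l}$ at the $l$-th step, to obtain subsolutions $(a_l,\u_l,R_l)$. Since $R_l$ is positive definite, $R_l\to0$ in $C([0,T];L^1)$. The increments are summable, so
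$$a_l\to a\ \text{ in }C([0,T];H^1),\qquad a_l\u_l\to{\bf Z}\ \text{ in }C([0,T];L^2),\qquad0\le a\le1 .$$
For each $t$, the Borel-Cantelli lemma shows that the sequence $(a_l,\u_l)(t,x)$ is eventually constant for a.e.\ $x$. Therefore ${\bf Z}(t)=0$ a.e.\ on $\{a(t)=0\}$. Put $\rho=a^2$, and let $\u={\bf Z}/a$ where $a>0$ and $\u=0$ elsewhere. Then $\sr\u={\bf Z}$.

By \eqref{S1} and \eqref{S2}, with $\rho_l=a_l^2$,
\begin{gather*}
(\rho_l)_t+\Dv(\rho_l\u_l)=0,\qquad\nabla(\rho_l\u_l)=2a_l\u_l\otimes\nabla a_l,\\
(\rho_l\u_l)_t+\Dv(a_l\u_l\otimes a_l\u_l)+\nabla\rho_l^\gamma=-\Dv R_l .
\end{gather*}
The strong convergences allow us to pass to the limit in each of these identities. The second gives \eqref{defT} with $\mathbb T=0$, so the viscous term vanishes, and the other two give \eqref{DNS}. Moreover $\nabla\rho^{\gamma/2}=\gamma a^{\gamma-1}\nabla a\in L^2(Q)$. Thus $(\rho,\u)$ is a weak solution. The limit of \eqref{S3} is $E(t)=e(t)$ for every $t$. This proves Theorem \ref{counter}.

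\end{document}
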